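\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
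\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\cc}{\mathrm{C}}
\newcommand{\dd}{\mathrm{D}}
\newcommand{\str}{\mathrm{st}}

\title[The semi-integral Brauer--Manin obstruction]{Semi-integral Brauer--Manin obstruction via points of prescribed multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mitankin, Nakahara and Streeter on the role of ramified Brauer classes for Campana and Darmon points. The proof varies the intersection multiplicity of a local point while keeping its reduction fixed, and does not appeal to Harari's formal lemma. We obtain the assertions on the Hasse principle in full, and without the original regularity hypothesis. The assertions on strong approximation require a correction to the notion of a prolific class. We prove them in corrected form and give a quadric orbifold showing that the correction is needed.
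\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Campana points and Darmon points are rational points whose intersection multiplicities with a weighted divisor are constrained. A non-zero multiplicity must be at least the weight in the first case, and divisible by the weight in the second. Mitankin, Nakahara and Streeter \cite{MNS} call such points \emph{semi-integral} and construct a Brauer--Manin obstruction for them. Their main general result \cite[Thm.~1.1]{MNS} describes the effect of Brauer classes which ramify along the divisor. The purpose of this paper is to give a simpler proof of that result.

Let $X$ be a smooth proper variety over a number field $K$. Let $D=\sum_\alpha(1-1/m_\alpha)D_\alpha$ be a finite sum over distinct prime divisors, with weights $m_\alpha\in\Z_{\ge2}\cup\{\infty\}$. Put
\[
U:=X\setminus\bigcup_\alpha D_\alpha,\qquad V:=X\setminus\bigcup_{m_\alpha=\infty}D_\alpha .
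\]
Writing $\partial_\alpha\colon\Br U\to H^1(K(D_\alpha),\Q/\Z)$ for the residue map, put
\[
\Br(X,D):=\{\sA\in\Br U \ : \ m_\alpha\partial_\alpha\sA=0\text{ whenever }m_\alpha<\infty\}.
\]
The symbol $*\in\{\cc,\dd\}$ stands for Campana or Darmon, and we set
\[
G^{\cc}:=\Br V,\qquad G^{\dd}:=\Br(X,D).
\]
Fix an $\sO_S$-model $(\sX,\sD)$ of $(X,D)$ and a finite set of places $T$. We denote by $(\sX,\sD)^*_{\str}(\A^T_{K,S})$ the space of $T$-adelic $*$-points lying on $U$ (Definition~\ref{def:adelic}). For such a point $P$ and for $\sA\in\Br U$, write
\[
\langle\sA,P\rangle:=\sum_{v\notin T}\inv_v\sA(P_v),\qquad
I_T(\sA):=\Big\{\sum_{v\in T}\inv_v\sA(M_v) \ : \ M_v\in U(K_v)\Big\}.
\]
Given a subgroup $G\subset\Br U$, we call $\sA$ \emph{prolific at $T$ modulo $G$} if $I_T(\sA)$ contains a coset of $\frac1r\Z/\Z$, where $r$ is the order of $\sA$ in $\Br U/G$.

\begin{theorem}\label{thm:main}
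With the above notation, the following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $\Br U/\Br K$ is finite and $(\sX,\sD)^{\cc}_{\str}(\A_{K,S})^{\Br V}\neq\emptyset$, then the Campana Hasse principle has no Brauer--Manin obstruction.
\item If $\Br U/\Br K$ is finite and $(\sX,\sD)^{\dd}_{\str}(\A_{K,S})^{\Br(X,D)}\neq\emptyset$, then the Darmon Hasse principle has no Brauer--Manin obstruction.
\item If $(\sX,\sD)^{\cc}_{\str}(\A^T_{K,S})\neq\emptyset$ and some $\sA\in\Br U\setminus\Br V$ is not prolific at $T$ modulo $\Br V$, then Campana strong approximation off $T$ fails.
\item If $(\sX,\sD)^{\dd}_{\str}(\A^T_{K,S})\neq\emptyset$ and some $\sA\in\Br U\setminus\Br(X,D)$ is not prolific at $T$ modulo $\Br(X,D)$, then Darmon strong approximation off $T$ fails.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Thm.~1.1(i)]{MNS}. Part (ii) is \cite[Thm.~1.1(ii)]{MNS} with the regularity assumption on the divisors $D_\alpha\cap V$ removed. Parts (iii) and (iv) differ from their counterparts in the meaning of the word ``prolific'', for the following reason.

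\begin{remark}\label{rem:prolific}
In \cite{MNS}, a class of order $n$ is prolific at $T$ when the sum of its invariants over $T$ takes all $n$ possible values on strict semi-integral points. \emph{Read literally with this definition, parts \emph{(iii)} and \emph{(iv)} of \cite[Thm.~1.1]{MNS} are false.} We have made two changes, and Proposition~\ref{prop:example} shows that neither can be omitted.

First, $n$ is replaced by $r$. Otherwise any class could be made non-prolific by adding a constant of large prime order. Second, all of $U(K_v)$ is allowed at $v\in T$, because strong approximation off $T$ imposes no semi-integrality there.

The first change has no effect when $r=n$, for instance when the class $\sA$ in (iii) or (iv) has prime order. The second has no effect when $T\subset S$. The corrected statements suffice for the application in \cite[Thm.~1.5(iii)]{MNS}, where $\sA$ is a quaternion algebra $(g,d)$ and $T$ may be taken among the places at which $d$ is a square.
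\end{remark}

Each part of Theorem~\ref{thm:main} follows in a few lines from the next result, which contains the semi-integral formal lemma \cite[Thm.~3.17]{MNS}.

\begin{theorem}\label{thm:shift}
Let $B\subset\Br U$ be a finite subgroup, and let $\lambda\colon B\to\Q/\Z$ be a homomorphism vanishing on $B\cap G^*$. For every $P\in(\sX,\sD)^*_{\str}(\A^T_{K,S})$ there exists $Q\in(\sX,\sD)^*_{\str}(\A^T_{K,S})$, agreeing with $P$ at any prescribed finite set of places, such that
\[
\langle\sB,Q\rangle=\langle\sB,P\rangle+\lambda(\sB)\qquad\text{for all }\sB\in B.
\]
\end{theorem}

\subsection*{The method and earlier work}

The proof in \cite{MNS} adapts that of Harari's formal lemma \cite{HAR}, as presented in \cite[Thms.~13.4.1,~13.4.3]{CTS}. For a single class, it finds a transversal curve on which the residue keeps its order, passes to an \'etale neighbourhood, subtracts a cyclic algebra and applies Chebotarev's theorem \cite[Thm.~3.16]{MNS}. A combinatorial argument then handles finite groups of classes \cite[Thm.~3.17]{MNS}. This step uses that elements of $G^*$ vanish on \emph{all} strict local $*$-points at almost all places, which is where regularity enters \cite[Lem.~3.18]{MNS}. Finally, the theorem is deduced from a study of the closures of Brauer--Manin sets in two topologies \cite[Props.~3.19,~3.21]{MNS}. We know of no shorter treatment; the recent version of Wei \cite[Lem.~2.7]{WEI} rests on the same two theorems of \cite{MNS}.

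Our argument instead fixes one $\F_v$-point of the boundary and lifts it to points $P_1,P_2,\dots$ of multiplicities $1,2,\dots$. Then $\sB(P_k)=k\,\sB(P_1)$ for all $\sB\in B$ at once. A single place therefore supplies a whole cyclic group of characters of $B$, and Theorem~\ref{thm:shift} reduces to duality for finite abelian groups. We need neither the auxiliary curve, nor the combinatorial argument, nor the vanishing lemma, nor the computation of closures. No result of \cite{MNS} or \cite{HAR} is used, and the textbook facts on which we rely are listed in Section~\ref{sec:classical}.

The ingredients themselves are known. Detecting a residue through Hilbert irreducibility, Chebotarev's theorem and local points near the divisor is Harari's idea; see also Serre \cite{SER90}. Lemma~\ref{lem:frob} is a weak form of Chebotarev's theorem for schemes \cite{SER65}. The formula for the residue of a pullback appears in \cite[Lem.~3.18]{MNS}, where it serves only to prove vanishing, and more general evaluation results are given in \cite[\S5]{BBL} and \cite{DV}. Our contribution is to use the linearity of this formula in the multiplicity to construct the required adelic point directly.

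Section~\ref{sec:SIP} recalls the definitions. Theorems~\ref{thm:shift} and~\ref{thm:main} are proved in Section~\ref{sec:BMO}. Section~\ref{sec:quadric}, on which these proofs do not depend, contains the example announced in Remark~\ref{rem:prolific}.

\subsection*{Conventions}

Varieties are geometrically integral, cohomology is \'etale and $\Br Y=H^2(Y,\mathbb G_m)$. For a finite place $v$ of $K$, we write $\sO_v$, $\pi_v$ and $\F_v$ for the valuation ring of $K_v$, a uniformiser and the residue field. The letters $S$ and $R$ denote finite sets of places containing the archimedean ones, and $\sO_S$ is the ring of $S$-integers. We omit the superscript $T$ when $T=\emptyset$.

\section{Semi-integral points}\label{sec:SIP}

The definitions in this section are those of \cite[\S\S2--3]{MNS}. An \emph{$\sO_S$-model} $(\sX,\sD)$ consists of a flat proper $\sO_S$-scheme $\sX$ with generic fibre $X$, together with the closures $\sD_\alpha$ of the $D_\alpha$. Put $\sU:=\sX\setminus\bigcup_\alpha\sD_\alpha$. For $v\notin S$, a point $P\in U(K_v)$ extends to an $\sO_v$-point of $\sX$, along which the ideal of $\sD_\alpha$ pulls back to $(\pi_v^k)$ for some $k\ge0$. This $k$ is the \emph{intersection multiplicity} $n_v(\sD_\alpha,P)$.

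\begin{definition}\label{def:local}
Let $v\notin S$, and let $P\in U(K_v)$ satisfy $n_v(\sD_\alpha,P)=0$ whenever $m_\alpha=\infty$. Then $P$ is a \emph{strict local Campana point} if each remaining $n_v(\sD_\alpha,P)$ is zero or at least $m_\alpha$. It is a \emph{strict local Darmon point} if each remaining $n_v(\sD_\alpha,P)$ is divisible by $m_\alpha$. For $v\in S$, every point of $U(K_v)$ is of both kinds.
\end{definition}

\begin{definition}\label{def:adelic}
The space $(\sX,\sD)^*_{\str}(\A^T_{K,S})$ is the restricted product over $v\notin T$ of the sets of strict local $*$-points, with respect to the subsets $\sU(\sO_v)$. It is an open subspace of $U(\A_K^T)$. The points of $U(K)$ lying in it are the \emph{strict $*$-points over $\sO_{S\cup T}$}. When $T=\emptyset$, a superscript $G\subset\Br U$ denotes the subset of those $P$ with $\langle\sA,P\rangle=0$ for all $\sA\in G$.
\end{definition}

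There are also \emph{non-strict} local and global $*$-points, which lie on $V\setminus U$. The full $T$-adelic space is the topological disjoint union of the strict part above and a non-strict part, the latter being a subset of $\prod_{v\notin T}(V\setminus U)(K_v)$. \emph{Strong approximation off $T$} means that the $*$-points over $\sO_{S\cup T}$ are dense in this union. In particular, it fails if a non-empty open subset of the strict part contains no point of $U(K)$.

Similarly, the semi-integral Brauer--Manin set is the union of $(\sX,\sD)^*_{\str}(\A_{K,S})^{\Br U}$ and a subset of the non-strict part. A \emph{Brauer--Manin obstruction to the Hasse principle} occurs when this union is empty although the adelic space is not. To rule one out, it is enough to find a strict adelic $*$-point orthogonal to $\Br U$.

\section{Semi-integral Brauer--Manin obstruction}\label{sec:BMO}

\subsection{Classical results}\label{sec:classical}

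We use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:pairing} \emph{The Brauer--Manin pairing} \cite[\S3.5, \S10.5, \S13.3]{CTS}. The group $\Br U$ is torsion. Each $\sA\in\Br U$ is locally constant on every $U(K_v)$ and vanishes on $\sU(\sO_v)$ for almost all $v$. Hence $\langle\sA,\cdot\,\rangle$ is a finite sum and is locally constant on $U(\A_K^T)$. The local invariants of an element of $\Br K$ sum to zero.

\item\label{F:purity} \emph{Purity} \cite[\S3.7]{CTS}. A class $\sA\in\Br U$ lies in $\Br V$ if and only if $\partial_\alpha\sA=0$ whenever $m_\alpha<\infty$.

\item\label{F:residue} \emph{Functoriality of residues} \cite[Thms.~3.7.1,~3.7.5]{CTS}. Let $\sY$ be a regular integral $\sO_R$-scheme, and let $\sZ\subset\sY$ be a regular integral divisor with equation $f=0$. Let $\sB\in\Br(\sY\setminus\sZ)$ be killed by an integer $N$ invertible in $\sO_R$. Then the residue of $\sB$ along $\sZ$ is a class $\chi\in H^1(\sZ,\Q/\Z)$. If $v\notin R$ and $P\in\sY(\sO_v)$ has reduction $z\in\sZ(\F_v)$ and $f(P)\neq0$, then the residue isomorphism $\Br K_v\cong H^1(\F_v,\Q/\Z)$ sends
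\[
\sB(P)\longmapsto v(f(P))\cdot z^*\chi .
\]

\item\label{F:hilbert} \emph{Hilbert's irreducibility theorem} \cite[Ch.~9]{LAN}. If $W$ is an integral scheme, \'etale and of finite type over affine space $\mathbf A^d_K$, then its fibre over some $K$-point is the spectrum of a field. (Over a dense open subset of $\mathbf A^d_K$, the scheme $W$ is given by one irreducible polynomial. It need not be geometrically irreducible.)

\item\label{F:cheb} \emph{Chebotarev's theorem} \cite[Ch.~VII, \S13]{NEU}. Let $L/F$ be a cyclic extension of number fields with $F\supset K$. Then infinitely many primes of $F$ of residue degree one over $K$ are inert in $L$. (The inert primes have positive density, and the primes of higher degree have density zero.)
\end{enumerate}

\begin{note}
The formula in \ref{F:residue} is itself a quick consequence of purity. Let $H$ be the henselisation of the local ring of $\sY$ at $z$, and lift $z^*\chi$ to $\xi\in H^1(H,\Z/N)$. With the appropriate sign convention, $\sB$ and the cyclic algebra $(\xi,f)$ have the same residue along $f=0$, so they differ by an element of $\Br H=\Br\F_v=0$. Since $P$ factors through $\Spec H$, we get $\sB(P)=(\xi,f(P))$.
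\end{note}

\subsection{Points of prescribed multiplicity}

We first find a point of the boundary at which a given residue survives.

\begin{lemma}\label{lem:frob}
Let $\sZ$ be an integral scheme, smooth and of finite type over $\sO_R$, and let $\chi\in H^1(\sZ,\Q/\Z)$ be non-zero. Then $z^*\chi\neq0$ for some $v\notin R$ and some $z\in\sZ(\F_v)$.
\end{lemma}

\begin{proof}
The class $\chi$ defines a cyclic \'etale cover $\sW\to\sZ$ of degree greater than one, with $\sW$ connected and regular, hence integral. Shrinking $\sZ$, we may assume that it is \'etale over some $\mathbf A^d_{\sO_R}$. By \ref{F:hilbert}, the fibre of $\sW$ over some point of $\mathbf A^d(K)$ is $\Spec L$ for a field $L$. The fibre of $\sZ$ is then a single point $\Spec F$, and $L/F$ is cyclic of degree greater than one.

The point $\Spec F\to\sZ$ is integral at almost all primes of $F$. By \ref{F:cheb}, it is integral at some prime $w$ which is inert in $L$ and has degree one over a place $v\notin R$. Let $z\in\sZ(\F_w)=\sZ(\F_v)$ be its reduction. If $z^*\chi$ were zero, then $w$ would split completely in $L$ by Hensel's lemma.
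\end{proof}

We now lift this point with every possible multiplicity.

\begin{proposition}\label{prop:lift}
Let $B\subset\Br U$ be a finite subgroup, and let $\sA\in B$ and $\alpha$ satisfy $\partial_\alpha\sA\neq0$. For any finite $R\supset S$, there are a place $v\notin R$ and points $P_1,P_2,\ldots\in U(K_v)$ such that $\sA(P_1)\neq0$ and, for all $k\ge1$,
\begin{enumerate}[label=\emph{(\roman*)}]
\item $n_v(\sD_\alpha,P_k)=k$, and $n_v(\sD_\beta,P_k)=0$ for $\beta\neq\alpha$;
\item $\sB(P_k)=k\,\sB(P_1)$ for all $\sB\in B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be a local equation for $D_\alpha$. As $D_\alpha$ is generically smooth, its generic point has an open neighbourhood $Y\subset X$, disjoint from the other $D_\beta$, on which $f$ is a smooth morphism to $\mathbf A^1_K$ with zero fibre $Y\cap D_\alpha$. Let $\sY\subset\sX_{\sO_R}$ be the complement of the closure of $X\setminus Y$. It meets no $\sD_\beta$ with $\beta\neq\alpha$. Put $N:=\#B$. After enlarging $R$, we may assume that
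\begin{itemize}
\item $f$ extends to a smooth morphism $\sY\to\mathbf A^1_{\sO_R}$ with zero fibre $\sZ:=\sY\cap\sD_\alpha$;
\item $N$ is invertible in $\sO_R$, and each $\sB\in B$ extends to an $N$-torsion class on $\sY\setminus\sZ$.
\end{itemize}
Both $\sY$ and $\sZ$ are smooth over $\sO_R$ with integral generic fibre, so they are regular and integral. Let $\chi_\sB\in H^1(\sZ,\Q/\Z)$ be the residue of $\sB$. The class $\chi_\sA$ restricts to $\partial_\alpha\sA\neq0$ at the generic point, so Lemma~\ref{lem:frob} gives $v\notin R$ and $z\in\sZ(\F_v)$ with $z^*\chi_\sA\neq0$.

For $k\ge1$, the fibre of $f$ over $\pi_v^k\in\mathbf A^1(\sO_v)$ is smooth over $\sO_v$ and contains $z$. By Hensel's lemma, $z$ lifts to $P_k\in\sY(\sO_v)$ with $f(P_k)=\pi_v^k$. This gives (i). By \ref{F:residue}, the class $\sB(P_k)$ has residue $k\cdot z^*\chi_\sB$. This gives (ii), as well as $\sA(P_1)\neq0$.
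\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Let $R$ be a finite set containing $S\cup T$, the prescribed places, and every $v\notin T$ at which $\sB(P_v)\neq0$ for some $\sB\in B$. Put $N:=\#B$.

Let $\sA\in B\setminus G^*$. If $*=\dd$, choose $\alpha$ of finite weight with $m_\alpha\partial_\alpha\sA\neq0$, and put $e:=m_\alpha$. If $*=\cc$, use \ref{F:purity} to choose $\alpha$ of finite weight with $\partial_\alpha\sA\neq0$, and put $e:=1+m_\alpha N$. In both cases $\partial_\alpha(e\sA)\neq0$, and every positive multiple of $e$ is a multiplicity along $\sD_\alpha$ permitted by Definition~\ref{def:local}.

Apply Proposition~\ref{prop:lift} to $e\sA$, obtaining a place $v_\sA\notin R$ and points $P_{\sA,k}$ for $k\ge1$. Since the proposition can avoid any finite set of places, we may take the $v_\sA$ to be distinct. The points $M_{\sA,k}:=P_{\sA,ke}$ are strict local $*$-points, and the character
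\[
\psi_\sA\colon B\to\Q/\Z,\qquad \sB\mapsto e\inv_{v_\sA}\sB(P_{\sA,1}),
\]
satisfies
\[
\psi_\sA(\sA)\neq0,\qquad \inv_{v_\sA}\sB(M_{\sA,k})=k\,\psi_\sA(\sB)\quad\text{for all }\sB\in B,\ k\ge1 .
\]

By the first property, the common kernel of the $\psi_\sA$ lies in $B\cap G^*$, and hence in $\ker\lambda$. Duality for finite abelian groups gives $\lambda=\sum_\sA k_\sA\psi_\sA$ for some integers $k_\sA$, which we may take positive because $N\psi_\sA=0$. Define $Q$ by replacing the component of $P$ at each $v_\sA$ with $M_{\sA,k_\sA}$. For $\sB\in B$, the old components contributed zero to the pairing, since $v_\sA\notin R$. The new ones contribute $\sum_\sA k_\sA\psi_\sA(\sB)=\lambda(\sB)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i) and (ii), take $T=\emptyset$. As $\Br U$ is torsion, a finite set of representatives for $\Br U/\Br K$ generates a finite group $B$. Let $P$ be a strict adelic $*$-point orthogonal to $G^*$. Then $\lambda:=-\langle\,\cdot\,,P\rangle$ vanishes on $B\cap G^*$, so Theorem~\ref{thm:shift} gives a strict adelic $*$-point $Q$ orthogonal to $B$. By \ref{F:pairing}, it is also orthogonal to $\Br K$, and therefore to $\Br U$.

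For (iii) and (iv), let $B$ be generated by $\sA$, and let $r$ be the order of $\sA$ modulo $G^*$. Then $B/(B\cap G^*)$ is cyclic of order $r$, so $\lambda(\sA)$ in Theorem~\ref{thm:shift} may be any element of $\frac1r\Z/\Z$. Thus the values of $-\langle\sA,\cdot\,\rangle$ on the non-empty space $(\sX,\sD)^*_{\str}(\A^T_{K,S})$ include a coset of $\frac1r\Z/\Z$. By hypothesis, one of these values, say $c$, lies outside $I_T(\sA)$. The subset on which $-\langle\sA,\cdot\,\rangle=c$ is non-empty, and it is open by \ref{F:pairing}. It contains no $M\in U(K)$, since
\[
-\langle\sA,M\rangle=\sum_{v\in T}\inv_v\sA(M)\in I_T(\sA).
\]
Hence strong approximation off $T$ fails.
\end{proof}

\begin{remark}
Suppose that $I_T(\sA)$ is defined using only strict local $*$-points at $v\in T$, as in \cite{MNS}. If this smaller set contains no coset of $\frac1r\Z/\Z$, then the same argument shows that the $*$-points over $\sO_S$, rather than over $\sO_{S\cup T}$, are not dense in the $T$-adelic space.
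\end{remark}

\section{Prolific classes on a quadric orbifold}\label{sec:quadric}

In this section we justify Remark~\ref{rem:prolific}. Take $K=\Q$, $S=\{\infty\}$ and $T=\{\infty,3\}$. Consider
\[
X\colon\ 9x^2-3y^2+z^2=t^2\ \subset\PP^3_\Q,\qquad \Delta:=X\cap\{t=0\},\qquad D:=(1-1/3)\Delta,
\]
with the model over $\Z$ given by the same equations. Up to rescaling $z$, this is the quadric of \cite[Ex.~7.4]{MNS}, and the $3$-adic computations below follow the ones made there.

We need two results of Colliot-Th\'el\`ene and Xu \cite[Props.~4.1,~4.5]{CTX}. Let $U$ be a smooth affine quadric $q(x,y,z)=a$ over $\Q$ with a rational point, and suppose that $d:=-a\det q$ is not a square. First, $\Br U/\Br\Q$ has order two, and it is generated by $(\ell,d)$, where $\ell=0$ is the tangent plane at a rational point. Second, if $q$ is isotropic at a place of $T$, then the closure of $U(\Q)$ in $U(\A_\Q^T)$ is the projection of $U(\A_\Q)^{\Br U}$.

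In our case $U$ is given by $9x^2-3y^2+z^2=1$ and $d=27$. The point $(0,0,1)\in\sU(\Z)$ shows that all the strict adelic spaces are non-empty, and it yields the generator
\[
\sA:=(1-z,3)=(1+z,3).
\]
The two expressions agree because $1-z^2=(3x)^2-3y^2$. The residue of $\sA$ along the geometrically integral conic $\Delta$ is the square class of $3$, which has order two. As the weight is odd, $\sA$ has order two modulo each of $\Br V$ and $\Br(X,D)$.

\begin{proposition}\label{prop:example}
The model $(\sX,\sD)$ satisfies both Campana and Darmon strong approximation off $T$. Nevertheless, the following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $\gamma\in\Br\Q$ has order three, then $\sA+\gamma$ has order six and lies in neither $\Br V$ nor $\Br(X,D)$, while $I_T(\sA+\gamma)$ has only two elements.
\item The function $\sum_{v\in T}\inv_v\sA$ is constant on $(\sX,\sD)^*_{\str}(\A_{\Q,S})$.
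\end{enumerate}
\end{proposition}

\begin{proof}
We have $\inv_\infty\sA=0$ because $3>0$. At a point of $\sU(\Z_3)$, one of $1\pm z$ is congruent to $2$ modulo $3$, so $\inv_3\sA=1/2$. On the other hand, $\sA$ vanishes at $(1/3,0,0)$. Hence $I_T(\sA)=\{0,1/2\}$. Adding $\gamma$ translates this set and does not change the residue, which proves (i).

Since $I_T(\sA)=\{0,1/2\}$, every point of $U(\A^T_\Q)$ extends to a point of $U(\A_\Q)^{\Br U}$. The form $9x^2-3y^2+z^2$ is isotropic over $\mathbb R$, so $U(\Q)$ is dense in $U(\A_\Q^T)$. The strict $*$-points over $\Z[1/3]$ are therefore dense in the open subspace $(\sX,\sD)^*_{\str}(\A^T_{\Q,S})$. The non-strict part is empty, because reducing $(3x)^2+z^2=3y^2$ modulo $4$ shows that $\Delta(\Q_2)=\emptyset$. This proves strong approximation off $T$.

For (ii), suppose that a point of $X(\Q_3)$ has coprime coordinates in $\Z_3$ with $9\mid t$. The equation gives $3\mid z$ and then $3\mid y$. Dividing by $9$ gives $x^2+(z/3)^2\equiv0\bmod3$, so $3\mid x$, a contradiction. Thus every $3$-adic intersection multiplicity is at most one. As the weight is three, every $3$-adic $*$-point lies in $\sU(\Z_3)$, where $\inv_3\sA=1/2$.
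\end{proof}

\begin{note}
Both discrepancies arise in the proof of \cite[Prop.~3.21(ii)]{MNS}. That proof needs the sum of invariants away from $T$ to reach a prescribed multiple of $1/n$, whereas the formal lemma only moves this sum by multiples of $1/r$. It also considers only those extensions of a $T$-adelic point which are semi-integral at the places of $T\setminus S$.
\end{note}

\end{document}
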